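\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Exact Power of Bargaining for Metric Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fain, Goel, Munagala and Sakshuwong proposed reaching collective decisions through a sequence of Nash bargains. Their protocol is nearly optimal on median graphs, but has distortion $3$ on general metric spaces. We determine the best distortion that any protocol built from bargaining can achieve, allowing groups of any size, any number of rounds, and agreements that are lotteries. In the standard metric distortion model the answer is exactly $2$. This is strictly better than every rule based on rankings, for which the known lower bound is $2.1126$, and it uses no comparison of utility between agents. The bound is attained by an explicit $n$-person bargaining solution. Each agent scores an alternative by the risk of breakdown she would run to obtain it, and the chosen lottery serves as its own disagreement point. We also give a sequential protocol that consults one agent per round and has distortion $2+\epsilon$, and we show that a random panel of $O(\epsilon^{-2}\log m)$ agents suffices for $m$ alternatives. When every bliss point is itself an alternative, as Fain et al.\ assume, such a panel achieves distortion $1+\epsilon$ on every metric space.
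\end{abstract}

\section{Introduction}

Suppose a town must choose one of many plans for its waterfront. Rankings tell the council that a resident prefers a park to a marina, and a marina to a parking garage. They do not say whether she finds the marina almost as good as the park or almost as bad as the garage. A negotiation reveals this, because she has to decide what to concede. There is also something that a negotiation does not reveal. In classical bargaining theory, a resident whose stakes are all multiplied by a hundred behaves exactly as before. Bargaining therefore carries more information than rankings, but less than is needed to add up costs across people.

Fain, Goel, Munagala and Sakshuwong~\cite{FGMS} made this intermediate kind of information the basis of a social choice protocol. In their \emph{sequential deliberation}, random pairs of agents bargain, and each agreement becomes the disagreement point of the next pair. The expected social cost approaches at most $1.208$ times the optimum on median graphs, but it can be $3$ times the optimum on other metric spaces. They asked what separates the good spaces from the bad ones, and how to let more than two agents negotiate. A more basic question lies behind both: \emph{with no assumption on the metric, how good a decision can bargaining produce?} We answer this question exactly.

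\paragraph{Summary of Contributions.}
\begin{itemize}
\item We define a bargaining solution for any number of agents that has distortion $2$ on every metric space. No bargaining protocol does better, and no rule based on rankings does as well.
\item We approach this bound with a sequential protocol and with a small random panel. In the model of~\cite{FGMS}, where bliss points are alternatives, the panel is nearly optimal on every metric space.
\end{itemize}

\subsection{Background: Bargaining Theory}

A bargaining problem consists of a set of lotteries and a disagreement outcome. Nash's solution~\cite{Nash} maximizes the product of the agents' gains over disagreement. One of his axioms, shared by the solution of Kalai and Smorodinsky~\cite{KS}, is \emph{affine invariance}: shifting an agent's utility, or multiplying it by a positive constant, does not change the outcome. Such a solution depends only on each agent's preferences over lotteries.

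We borrow two further ideas from this literature. In strategic models with a risk of breakdown~\cite{BRW}, an agent accepts an offer when it beats her \emph{continuation value}, which is what she expects to gain by letting the talks go on. In the concession model of Zeuthen~\cite{Zeuthen} and Harsanyi~\cite{Harsanyi}, her resolve is measured by her \emph{risk limit}. This is the largest probability of breakdown that she would accept in order to obtain an outcome, instead of settling for a smaller gain.

\subsection{A Lottery That Is Its Own Disagreement Point}

Let $\A$ be a set of $m$ alternatives and $\N$ a set of $n$ agents. Agent $v$ has cost $d(v,c)$ for alternative $c$. For a lottery $p$ over $\A$, we write $\E_p$ for expectation over $c\sim p$, and $d(v,p)=\E_p[d(v,c)]$. Figure~\ref{fig:ballot} describes how an agent responds to a disagreement lottery.

\begin{figure}[htbp]
\centerline{\fbox{\parbox{0.95\linewidth}{
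Agent $v$ is shown a disagreement lottery $p$.
\begin{enumerate}
\item Her \emph{gain} from alternative $c$ is $u(c)=d(v,p)-d(v,c)$.
\item Her \emph{continuation value} is the unique $\tau\ge 0$ with $\tau=\frac34\,\E_p[\max(u,\tau)]$.
\item Her \emph{risk limit} for $c$ is $Y(c)=1-\tau/u(c)$ if $u(c)>\tau$, and $Y(c)=0$ otherwise.
\item She casts the ballot $a(c)=Y(c)/(1-\E_p[Y])$, for $c\in\A$.
\end{enumerate}
}}}
\caption{\label{fig:ballot}The risk-limit ballot.}
\end{figure}

Step 2 describes talks in which each rejected offer is followed by breakdown with probability $1/4$, and otherwise by a new offer drawn from $p$. In Step 3, the agent is indifferent between receiving $\tau$ for sure and receiving $c$ with probability $1-Y(c)$. The ballot does not depend on the origin or the scale of her costs.

Our solution is a lottery $p$ such that, when $p$ is the disagreement point, every alternative in its support receives the largest total score. We call it a \emph{risk-limit equilibrium}; Definition~\ref{def:eq} gives the details.

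For example, suppose there are two alternatives, a fraction $\theta\in(1/4,3/4)$ of the agents prefer the first, and the rest prefer the second. An agent whose favorite has probability $q\in(0,1)$ gives it the score $1/(1+2q)$. The totals balance when the first alternative has probability $2\theta-1/2$. The solution thus responds to the majority twice as fast as random dictatorship does.

\subsection{Analytical Model: Metric Costs and Bargaining Protocols}

\paragraph{Social Cost and Distortion.} Agents and alternatives are points of an unknown metric space with distance $d$. An agent's location is her \emph{bliss point}. We measure social cost per agent:
\[
SC(p)=\frac1n\sum_{v\in\N}d(v,p),\qquad \OPT=\min_{c\in\A}SC(c).
\]
A protocol has \emph{distortion} at most $\rho$ if its expected social cost is at most $\rho\cdot\OPT$ on every instance.

Except in Section~\ref{sec:feasible}, bliss points need not be alternatives. This is the standard metric distortion model~\cite{ABEPS}, and random dictatorship has distortion $3$ in it~\cite{AP}. The model of~\cite{FGMS} is the special case in which all bliss points lie in $\A$.

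\paragraph{Bargaining Protocols.} A \emph{session} specifies a group of agents, a menu of lotteries, and a disagreement lottery. Its result is given by some affine-invariant bargaining solution. A \emph{bargaining protocol} chooses sessions, possibly adaptively and at random, and then outputs an alternative. There is no limit on the size of the groups or on the number of sessions. Sequential deliberation is the case of pairs, with $\A$ as the menu. As in~\cite{FGMS}, a pair may consist of the same agent drawn twice. Agents act on their true costs.

\subsection{Our Results}

\paragraph{The Optimal Distortion.} Our main result is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
A risk-limit equilibrium always exists, and every such equilibrium $p$ satisfies $SC(p)\le 2\,\OPT$. The optimal distortion of bargaining protocols is exactly $2$.
\end{theorem}

The lower bound is the familiar one for two alternatives. The content of the theorem is that additional alternatives cost nothing. For rankings this is false: the optimal distortion is $2$ for two alternatives but at least $2.1126$ in general~\cite{CR}. The excess over $2$ is therefore due entirely to what rankings hide about each agent's own trade-offs. It can be removed without comparing one agent's stakes with another's.

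The theorem also settles the role of group size. Our upper bound needs only sessions with a single agent, so larger bargaining groups cannot improve the worst case.

\paragraph{A Sequential Protocol.} In Section~\ref{sec:seq}, one random agent per round responds to the current disagreement lottery, which is then revised. After $O(m^2/\epsilon^4)$ rounds the distortion is at most $2+\epsilon$, regardless of the number of agents and of the metric.

\paragraph{Small Panels.} In Section~\ref{sec:panel}, we show that $O(\epsilon^{-2}\log m)$ random agents suffice for distortion $2+\epsilon$. If all bliss points are alternatives, the same number suffices for distortion $1+\epsilon$. So once lotteries are on the menu, the model of~\cite{FGMS} has no bad metric spaces.

\paragraph{Limitations.} Unlike sequential deliberation, our protocols need a list of the alternatives. They are also not strategyproof. The second limitation cannot be avoided, since strategyproof mechanisms cannot beat distortion $3-2/n$ when the outcome is restricted to a given set of alternatives~\cite{MAMR} (see also~\cite{Meir}).

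\subsection{Related Work}

For rules based on rankings, the optimal deterministic distortion is $3$~\cite{ABEPS,GHS}. Goel, Krishnaswamy and Munagala~\cite{GKM} conjectured that randomization achieves $2$. This was refuted by Charikar and Ramakrishnan~\cite{CR} and by Pulyassary and Swamy~\cite{PS}. The upper bound fell to $2.753$~\cite{CRWW} and, through work on stable lotteries, to $2.13609$~\cite{Cai,Shah}. Theorem~\ref{thm:main} shows that the conjectured value is correct when agents rank lotteries instead of alternatives. To our knowledge, no bound better than the ordinal one was known for this kind of information.

Later work on deliberation assumes that group members can weigh their costs against one another. Goel, Goyal and Munagala~\cite{GGM} obtain distortion $2.78$ with groups of three that choose the alternative of smaller total cost. In a probabilistic model, they need groups of four to get below $2.11$. Munagala, Ye and Zhang~\cite{MYZ} obtain distortion $3$ with a tournament rule and pairs. Abramowitz, Anshelevich and Zhu~\cite{AAZ} use the ratio of an agent's distances to two alternatives. None of these inputs is affine invariant, so these results are incomparable with ours. Tu and Goel~\cite{TG} study sequential deliberation with anchoring.

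Several of our tools have precedents. Maximal lotteries~\cite{Fishburn} and stable lotteries~\cite{CJMW} are also defined by the requirement that no alternative scores too well against the lottery. Ballots that respond to the anticipated outcome appear in the voting equilibria of Myerson and Weber~\cite{MW}. We use the triangle inequality only through distances to the optimum, as in the biased metrics of~\cite{CR}. Our sequential protocol adapts Blackwell approachability~\cite{Blackwell} and regret matching~\cite{HM}. The panel analysis is a variant of the sortition bounds of Caragiannis, Micha and Peters~\cite{CMP}. The new ingredients are the ballot of Figure~\ref{fig:ballot} and the inequality in Lemma~\ref{lem:agent}.

\section{Risk-Limit Ballots}\label{sec:ballots}

In this section we fix one agent $v$ and one lottery $p$. Let $u$ be her gain vector, so that $\E_p[u]=0$. We write $x^+=\max(x,0)$, and $\bar a=\E_p[a]$ for a ballot $a$. The analysis uses only two properties of the ballot.

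\begin{definition}\label{def:adm}
A ballot $a\in[0,4/3]^{\A}$ is \emph{admissible} for $v$ at $p$ if
\begin{align}
(1+\bar a-a(o))\,u(o)&\le 3\,\E_p[a\,u]\qquad\text{for all }o\in\A,\label{eq:A1}\\
\E_p\big[(3a-2\bar a)^+\big]&\le \tfrac12 .\label{eq:A2}
\end{align}
\end{definition}

Admissibility is affine invariant. Since $\E_p[3a-2\bar a]=\bar a$, condition~\eqref{eq:A2} implies $\bar a\le 1/2$.

\begin{lemma}\label{lem:adm}
The risk-limit ballot is well defined and admissible.
\end{lemma}

\begin{proof}
Since $\max(u,\tau)=\tau+(u-\tau)^+$, the equation for $\tau$ is equivalent to
\begin{equation}\label{eq:tau}
\tau=3\,\E_p[(u-\tau)^+].
\end{equation}
The left side minus the right side is continuous and strictly increasing in $\tau$. It is nonpositive at $0$ and tends to infinity. Hence there is a unique root $\tau\ge0$.

If $\tau=0$, then $u$ vanishes on the support of $p$, and $a(c)=Y(c)$ is the indicator of $u(c)>0$. Thus $a$ also vanishes on the support, and both conditions are immediate.

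Now let $\tau>0$ and $\phi=\E_p[Y]$. We have $Y<1$ and $Y/(1-Y)=(u-\tau)^+/\tau$. By~\eqref{eq:tau},
\begin{equation}\label{eq:third}
\E_p\left[\frac{Y}{1-Y}\right]=\frac13 .
\end{equation}
The function $y/(1-y)$ is convex, so Jensen's inequality gives $\phi\le1/4$. Hence $0\le a\le 4/3$.

For~\eqref{eq:A1}, note that $1+\bar a=1/(1-\phi)$. Also $(1-Y)u=\min(u,\tau)$ and $Yu=(u-\tau)^+$. Therefore
\[
(1+\bar a-a(o))\,u(o)=\frac{\min(u(o),\tau)}{1-\phi}\le\frac{\tau}{1-\phi}=\frac{3\,\E_p[Yu]}{1-\phi}=3\,\E_p[a\,u].
\]

For~\eqref{eq:A2}, let $H=\{c:3Y(c)>2\phi\}$ and $\alpha=p(H)$. We may assume $\alpha>0$. Put $\sigma=\E_p[Y\mathbf 1_H]\le\phi$. The left side of~\eqref{eq:A2} equals $(3\sigma-2\alpha\phi)/(1-\phi)$, so we must show
\begin{equation}\label{eq:goal}
3\sigma+\left(\tfrac12-2\alpha\right)\phi\le\tfrac12 .
\end{equation}
Restricting~\eqref{eq:third} to $H$ and applying Jensen's inequality gives $\alpha\sigma/(\alpha-\sigma)\le1/3$. That is,
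\[
\sigma\le\frac{\alpha}{1+3\alpha}.
\]
If $\alpha\ge1/4$, we use $\phi\ge\sigma$. The left side of~\eqref{eq:goal} is then at most
\[
\left(\tfrac72-2\alpha\right)\sigma\le\frac{7\alpha-4\alpha^2}{2(1+3\alpha)}=\frac12-\frac{(2\alpha-1)^2}{2(1+3\alpha)}\le\frac12 .
\]
If $\alpha<1/4$, we use $\phi\le1/4$. The left side of~\eqref{eq:goal} is then at most
\[
\frac{3\alpha}{1+3\alpha}+\frac18-\frac{\alpha}{2}.
\]
This expression is increasing on $[0,1/4]$ and equals $3/7$ at $\alpha=1/4$.
\end{proof}

The next lemma bounds an agent's cost by twice her cost for any alternative $o$, plus a correction. The correction is linear in her ballot, and its coefficients are the same for all agents. This lets us add the bounds over agents without knowing the scale of anyone's costs.

\begin{lemma}\label{lem:agent}
If $a$ is admissible for $v$ at $p$, then for every $o\in\A$,
\[
d(v,p)\;\le\;2\,d(v,o)+\sum_{c\in\A}p(c)\,d(o,c)\,\big(a(o)-3a(c)+2\bar a\big).
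\]
\end{lemma}

\begin{proof}
Define
\[
g(c)=d(v,c)-d(v,o)=u(o)-u(c),\qquad w(c)=p(c)\big(3a(c)-2\bar a\big).
\]
The triangle inequality gives
\begin{equation}\label{eq:tri}
0\le d(o,c)-g(c)\le 2\,d(v,o)\qquad\text{for all }c\in\A .
\end{equation}
Since $\E_p[u]=0$ and $\sum_c w(c)=\bar a$, we have
\[
\E_p[g]=u(o),\qquad \sum_c w(c)g(c)=\bar a\,u(o)-3\,\E_p[a\,u].
\]
So condition~\eqref{eq:A1} says exactly that
\[
\E_p[g]\le a(o)\,\E_p[g]-\sum_c w(c)g(c).
\]
We bound the two terms on the right. Since $a(o)\ge0$, the first is at most $a(o)\sum_c p(c)d(o,c)$ by~\eqref{eq:tri}. Condition~\eqref{eq:A2} says that $\sum_c w(c)^+\le1/2$. Using~\eqref{eq:tri} again,
\begin{align*}
-\sum_c w(c)g(c)&=\sum_c w(c)\big(d(o,c)-g(c)\big)-\sum_c w(c)d(o,c)\\
&\le d(v,o)-\sum_c w(c)d(o,c).
\end{align*}
Adding these bounds and using $d(v,p)=d(v,o)+\E_p[g]$ proves the lemma.
\end{proof}

\section{The Efficiency of Bargaining}\label{sec:main}

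\subsection{Upper Bounding Distortion}

The risk-limit ballot can be discontinuous in $p$ when $\tau=0$, that is, when the agent is indifferent among all alternatives in the support of $p$. We allow such an agent to cast any admissible ballot.

\begin{definition}\label{def:eq}
Let $B_v(p)$ consist of the risk-limit ballot of $v$ if her continuation value at $p$ is positive, and of all her admissible ballots otherwise. A lottery $p$ is a \emph{risk-limit equilibrium} if there are ballots $a_v\in B_v(p)$ such that every alternative in the support of $p$ maximizes
\[
A(c)=\frac1n\sum_{v\in\N}a_v(c).
\]
\end{definition}

\begin{lemma}\label{lem:exist}
A risk-limit equilibrium exists.
\end{lemma}

\begin{proof}
For fixed $p$, condition~\eqref{eq:A1} is linear in $a$ and condition~\eqref{eq:A2} is convex in $a$. Both are closed conditions on the pair $(p,a)$. By Lemma~\ref{lem:adm}, $B_v(p)$ is therefore a nonempty compact convex set of admissible ballots.

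The root $\tau$ of~\eqref{eq:tau} is continuous in $p$. On the open set where $\tau>0$, the risk limit $Y(c)=1-\tau/\max(u(c),\tau)$ is continuous, and so is the ballot. At a lottery where $\tau=0$, every limit of admissible ballots is admissible and hence belongs to $B_v(p)$. Thus $B_v$ has a closed graph.

Map a tuple $(p,(a_v)_{v\in\N})$ to the set of tuples $(p',(a'_v)_{v\in\N})$ in which $p'$ is supported on the maximizers of $\sum_v a_v$, and $a'_v\in B_v(p)$ for every $v$. This correspondence acts on a compact convex set. It has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, which is an equilibrium.
\end{proof}

\begin{lemma}\label{lem:two}
Every risk-limit equilibrium $p$ satisfies $SC(p)\le2\,\OPT$.
\end{lemma}

\begin{proof}
Let $o$ be an optimal alternative and let $A^*=\max_c A(c)$. Every $c$ in the support of $p$ has $A(c)=A^*$. In particular, $\frac1n\sum_v\bar a_v=\E_p[A]=A^*$. Averaging Lemma~\ref{lem:agent} over the agents gives
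\[
SC(p)\le2\,SC(o)+\sum_c p(c)\,d(o,c)\,\big(A(o)-A^*\big)\le2\,\OPT.\qedhere
\]
\end{proof}

It remains to check that a bargaining protocol can collect the required information. We use a strictly convex menu, in the spirit of the responsive lotteries of Feige and Tennenholtz~\cite{FT}.

\begin{lemma}\label{lem:elicit}
One session of Nash bargaining reveals an agent's costs up to a shift and a positive scale factor.
\end{lemma}

\begin{proof}
Take the pair $(v,v)$, and let the uniform lottery $q$ be the disagreement point. The menu consists of all $q+y$ with $\sum_c y(c)=0$ and $\|y\|_2\le1/m$. These are all lotteries. Let $u$ be the agent's gain vector at $q$, so that $\sum_c u(c)=0$. Her gain from $q+y$ is $\langle y,u\rangle$. If $u\ne0$, the unique individually rational maximizer of the Nash product has $y=u/(m\|u\|_2)$. If $u=0$, all points tie and the disagreement point is kept.
\end{proof}

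The set of equilibria depends only on this information. A protocol can therefore hold one session with each agent and then draw from an equilibrium. By Lemmas~\ref{lem:exist} and~\ref{lem:two}, its distortion is at most $2$.

\subsection{Lower Bound on Distortion}

The standard instance with two alternatives~\cite{ABEPS,AP} applies to all bargaining protocols.

\begin{lemma}\label{lem:lb}
Every bargaining protocol has distortion at least $2$. This holds even if the distances between alternatives are public.
\end{lemma}

\begin{proof}
Place two alternatives at $0$ and $1$ on the line, and split the agents into two equal halves. Fix $\delta\in(0,1/2)$. In the first instance the halves are at $0$ and $1/2+\delta$. In the second they are at $1/2-\delta$ and $1$.

Each agent strictly prefers the same alternative in both instances. With only two alternatives, her two cost vectors then differ by a positive affine transformation. Every session has the same result in both instances, so the output has the same distribution.

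By symmetry, suppose that alternative $1$ is chosen with probability at least $1/2$. In the first instance,
\[
\frac{SC(1)}{SC(0)}=\frac{3-2\delta}{1+2\delta},
\]
which tends to $3$ as $\delta\to0$. The distortion is therefore at least $\frac12\cdot1+\frac12\cdot3=2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The same instance shows that deterministic bargaining protocols have distortion at least $3$, so randomization is essential.

\section{Reaching the Bound Sequentially}\label{sec:seq}

We now replace the fixed point by the iterative process of Figure~\ref{fig:seq}. The first phase discards remote alternatives. The second maintains a matrix $R$ that accumulates the corrections in Lemma~\ref{lem:agent}. Each disagreement lottery is chosen so that the next ballot cannot increase the positive part of $R$ to first order. All agents are drawn independently and uniformly from $\N$.

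\begin{figure}[htbp]
\centerline{\fbox{\parbox{0.95\linewidth}{
\begin{enumerate}
\item Let $s$ be a favorite alternative of a random agent. Draw $K$ more agents. The \emph{shortlist} $C$ consists of $s$ and every alternative that at least one of them strictly prefers to $s$. From now on, only $C$ is used.
\item Let $R^0$ be the zero matrix indexed by $C\times C$. For $t=1,\dots,T$:
\begin{enumerate}
\item Let $W$ be the entrywise positive part of $R^{t-1}$, and let $X(c)=\sum_o W(o,c)$. Choose a lottery $p^t$ that is an eigenvector of $W-3\operatorname{diag}(X)$.
\item A random agent $v_t$ is shown $p^t$ and casts her risk-limit ballot $a^t$.
\item Set $R^t(o,c)=R^{t-1}(o,c)+p^t(c)\big(a^t(o)-3a^t(c)+2\,\E_{p^t}[a^t]\big)$.
\end{enumerate}
\item Choose $t\in\{1,\dots,T\}$ uniformly at random and output a draw from $p^t$.
\end{enumerate}
}}}
\caption{\label{fig:seq}Sequential deliberation with risk-limit ballots.}
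\end{figure}

The matrix in Step 2(a) becomes nonnegative after adding a multiple of the identity. The Perron--Frobenius theorem therefore provides the required eigenvector. We first bound the cost of the second phase. This bound holds for any sequence of agents.

\begin{lemma}\label{lem:regret}
Let $L$ be the diameter of $C$. For every $o\in C$,
\[
\sum_{t=1}^T d(v_t,p^t)\le2\sum_{t=1}^T d(v_t,o)+4mL\sqrt T .
\]
\end{lemma}

\begin{proof}
Fix a round and write $p=p^t$, $a=a^t$ and $\Delta=R^t-R^{t-1}$. Summing the coordinates of the eigenvector equation shows that the eigenvalue is $-2\,\E_p[X]$. Hence, for every $c\in C$,
\[
(Wp)(c)-3X(c)p(c)+2\,\E_p[X]\,p(c)=0 .
\]
Multiplying by $a(c)$ and summing over $c$ gives $\langle W,\Delta\rangle=0$, where the inner product is entrywise.

Since $0\le a\le4/3$ and $\bar a\le1/2$, every entry in column $c$ of $\Delta$ has absolute value at most $4p(c)$. Thus $\|\Delta\|^2\le16m$ in the Frobenius norm. For real numbers $x$ and $y$, we have $((x+y)^+)^2\le(x^++y)^2$. Therefore
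\[
\|(R^t)^+\|^2\le\|W+\Delta\|^2\le\|(R^{t-1})^+\|^2+16m .
\]
It follows that $\|(R^T)^+\|\le4\sqrt{mT}$.

Now sum Lemma~\ref{lem:agent} over the rounds. The total correction is $\sum_c d(o,c)R^T(o,c)$. By the Cauchy--Schwarz inequality, this is at most $L\sqrt m\cdot4\sqrt{mT}$.
\end{proof}

\begin{theorem}\label{thm:seq}
The protocol of Figure~\ref{fig:seq} has distortion at most
\[
2+\frac2K+\frac{48\,mK}{\sqrt T}.
\]
In particular, for $\epsilon\in(0,1)$, it has distortion at most $2+\epsilon$ with $K=\lceil4/\epsilon\rceil$ and $T=O(m^2/\epsilon^4)$.
\end{theorem}

\begin{proof}
Let $o^*$ be optimal in $\A$. If $s$ is a favorite of agent $v$, then $d(s,o^*)\le2d(v,o^*)$. Hence $\E[d(s,o^*)]\le2\,\OPT$ and $\E[SC(s)]\le3\,\OPT$.

If agent $v$ prefers $c$ to $s$, then $d(c,s)\le2d(v,s)$. So $L$ is at most four times the sum of the distances from the $K$ sampled agents to $s$. This gives
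\[
\E[L]\le12K\,\OPT .
\]

Next fix $s$, and let $q$ be the fraction of agents who strictly prefer $o^*$ to $s$. Then $SC(s)\le\OPT+q\,d(s,o^*)$. The shortlist misses $o^*$ with probability at most $(1-q)^K$. Since $q(1-q)^K\le1/(2K)$,
\[
\E\Big[\min_{c\in C}SC(c)\Big]\le\OPT+\frac{\E[d(s,o^*)]}{2K}\le\Big(1+\frac1K\Big)\OPT .
\]

Finally, condition on $C$ and apply Lemma~\ref{lem:regret} to its best member. Agent $v_t$ is independent of $p^t$. The expected social cost of the output is therefore at most
\[
2\min_{c\in C}SC(c)+\frac{4mL}{\sqrt T}.
\]
Taking the expectation over $C$ completes the proof.
\end{proof}

\paragraph{Finite Precision.} Agents need not know their costs exactly. Suppose a ballot is computed from costs that have additive error at most $\eta$. The gains then have error at most $2\eta$. Since $|1+\bar a-a(o)|+3\bar a\le3$, condition~\eqref{eq:A1} and Lemma~\ref{lem:agent} hold with an additive error of $6\eta$.

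An agent's costs on the shortlist span an interval of length at most $L$. Knowing them to within a fraction $\delta$ of this span adds at most $72\delta K$ to the distortion, so $\delta=\Theta(\epsilon^2)$ suffices. She can reach this precision by binary search, comparing each alternative with $O(\log(2/\epsilon))$ lotteries over her best and worst shortlisted alternatives.

\section{Small Panels}\label{sec:panel}

\subsection{Sampling the Population}

If each participant reveals her full preferences over lotteries, far fewer participants are needed.

\begin{lemma}\label{lem:panel}
Suppose a rule has distortion at most $\rho$ on every population. When run on $k$ independent uniformly random agents, its distortion with respect to the whole population is at most
\[
\rho+(\rho+1)\left(\sqrt{\frac{2\ln m}{k}}+\frac2k\right).
\]
\end{lemma}

\begin{proof}
Let $o$ be optimal, let $v_1,\dots,v_k$ be the panel, and let $\widehat{SC}$ be its average cost. For $c\ne o$, define
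\[
Z_c=\frac{\big(SC(c)-SC(o)\big)-\big(\widehat{SC}(c)-\widehat{SC}(o)\big)}{d(o,c)}.
\]
Put $Z_o=0$ and $M=\max_c Z_c\ge0$. Each $Z_c$ is a centered average of $k$ independent variables in $[-1,1]$. Hoeffding's lemma and the standard maximal inequality give $\E[M]\le\sqrt{2\ln m/k}$.

The rule's lottery $p$ satisfies $\widehat{SC}(p)\le\rho\,\widehat{SC}(o)$. Also $d(o,c)\le\widehat{SC}(c)+\widehat{SC}(o)$ for every $c$. Therefore
\[
SC(p)-\OPT\le(\rho-1)\,\widehat{SC}(o)+(\rho+1)\,M\,\widehat{SC}(o).
\]
We have $\E[\widehat{SC}(o)]=\OPT$. By symmetry, $\E[M\,\widehat{SC}(o)]=\E[M\,d(v_1,o)]$. Replacing $v_1$ by a fresh sample changes $M$ by at most $2/k$ and makes it independent of $v_1$. Hence
\[
\E[M\,\widehat{SC}(o)]\le\big(\E[M]+2/k\big)\,\OPT,
\]
and the lemma follows.
\end{proof}

\begin{corollary}
A risk-limit equilibrium of a panel of $O(\epsilon^{-2}\log m)$ random agents has distortion at most $2+\epsilon$.
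\end{corollary}

\subsection{When Bliss Points Are Alternatives}\label{sec:feasible}

We return to the model of~\cite{FGMS}, in which each agent $v$ is located at some $b_v\in\A$. The lower bound of Lemma~\ref{lem:lb} no longer applies. Here a simple observation suffices: the symmetry of the metric lets a protocol recover the scale factors that bargaining hides.

\begin{theorem}\label{thm:feasible}
If all bliss points are alternatives, there is a bargaining protocol with distortion $1$ on every metric space. A panel of $O(\epsilon^{-2}\log m)$ random agents achieves distortion $1+\epsilon$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:elicit}, the protocol learns each agent's costs up to shift and scale. Her smallest cost is $0$, so it learns a vector $r_v$ with $d(b_v,c)=\beta_v r_v(c)$ for an unknown $\beta_v>0$. The unique zero of $r_v$ identifies $b_v$.

If all bliss points coincide, that point is optimal. Otherwise, any two agents $v$ and $w$ with $b_v\ne b_w$ satisfy
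\[
\beta_v\,r_v(b_w)=d(b_v,b_w)=\beta_w\,r_w(b_v)>0 .
\]
This determines $\beta_v/\beta_w$. Such pairs form a connected graph on the agents, so all the $\beta_v$ are determined up to one common factor. The protocol thus knows $SC$ up to a positive factor and can output its minimizer. The second claim follows from Lemma~\ref{lem:panel} with $\rho=1$.
\end{proof}

\section{Open Questions}

The sequential protocol takes a number of rounds polynomial in $m$, whereas a panel needs only logarithmically many agents. Is there an equally simple sequential protocol that reaches distortion $2+\epsilon$ in a polylogarithmic number of rounds?

We have used different protocols depending on whether bliss points are alternatives. It would be useful to have one rule whose guarantee improves smoothly as agents move closer to their favorite alternatives. It would also be useful to know how few comparisons between lotteries each agent must make to bring the distortion below the ordinal barrier of $2.1126$.

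Finally, our results do not determine the optimal distortion for rankings alone, or for pairs that compare their total costs as in~\cite{GGM,MYZ}. Lemma~\ref{lem:agent} reduced our problem to an inequality about a single agent's ballot, and a similar reduction may help in those models.

\begin{thebibliography}{99}

\bibitem{AAZ} Abramowitz, B., Anshelevich, E., Zhu, W.: Awareness of voter passion greatly improves the distortion of metric social choice. In: WINE (2019)

\bibitem{ABEPS} Anshelevich, E., Bhardwaj, O., Elkind, E., Postl, J., Skowron, P.: Approximating optimal social choice under metric preferences. Artificial Intelligence 264 (2018)

\bibitem{AP} Anshelevich, E., Postl, J.: Randomized social choice functions under metric preferences. Journal of Artificial Intelligence Research 58 (2017)

\bibitem{BRW} Binmore, K., Rubinstein, A., Wolinsky, A.: The Nash bargaining solution in economic modelling. RAND Journal of Economics 17(2) (1986)

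\bibitem{Blackwell} Blackwell, D.: An analog of the minimax theorem for vector payoffs. Pacific Journal of Mathematics 6(1) (1956)

\bibitem{Cai} Cai, Z., Frank, F., Hastings, J., Ramakrishnan, P., Wang, K., Ye, Q.: Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259 (2026)

\bibitem{CMP} Caragiannis, I., Micha, E., Peters, J.: Can a few decide for many? The metric distortion of sortition. In: ICML (2024)

\bibitem{CR} Charikar, M., Ramakrishnan, P.: Metric distortion bounds for randomized social choice. In: SODA (2022)

\bibitem{CRWW} Charikar, M., Ramakrishnan, P., Wang, K., Wu, H.: Breaking the metric voting distortion barrier. In: SODA (2024)

\bibitem{CJMW} Cheng, Y., Jiang, Z., Munagala, K., Wang, K.: Group fairness in committee selection. In: EC (2019)

\bibitem{FGMS} Fain, B., Goel, A., Munagala, K., Sakshuwong, S.: Sequential deliberation for social choice. In: WINE (2017). arXiv:1710.00771

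\bibitem{FT} Feige, U., Tennenholtz, M.: Responsive lotteries. In: SAGT (2010)

\bibitem{Fishburn} Fishburn, P.C.: Probabilistic social choice based on simple voting comparisons. Review of Economic Studies 51(4) (1984)

\bibitem{GHS} Gkatzelis, V., Halpern, D., Shah, N.: Resolving the optimal metric distortion conjecture. In: FOCS (2020)

\bibitem{GGM} Goel, A., Goyal, M., Munagala, K.: Metric distortion of small-group deliberation. In: STOC (2025). arXiv:2502.01380

\bibitem{GKM} Goel, A., Krishnaswamy, A.K., Munagala, K.: Metric distortion of social choice rules: Lower bounds and fairness properties. In: EC (2017)

\bibitem{Harsanyi} Harsanyi, J.C.: Approaches to the bargaining problem before and after the theory of games. Econometrica 24(2) (1956)

\bibitem{HM} Hart, S., Mas-Colell, A.: A simple adaptive procedure leading to correlated equilibrium. Econometrica 68(5) (2000)

\bibitem{KS} Kalai, E., Smorodinsky, M.: Other solutions to Nash's bargaining problem. Econometrica 43(3) (1975)

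\bibitem{Meir} Meir, R.: Strategyproof facility location for three agents on a circle. arXiv:1902.08070 (2019)

\bibitem{MAMR} Meir, R., Almagor, S., Michaely, A., Rosenschein, J.S.: Tight bounds for strategyproof classification. In: AAMAS (2011)

\bibitem{MYZ} Munagala, K., Ye, Q., Zhang, I.: Deliberation via matching. arXiv:2511.00986 (2025)

\bibitem{MW} Myerson, R.B., Weber, R.J.: A theory of voting equilibria. American Political Science Review 87(1) (1993)

\bibitem{Nash} Nash, J.F.: The bargaining problem. Econometrica 18(2) (1950)

\bibitem{PS} Pulyassary, H., Swamy, C.: On the randomized metric distortion conjecture. Preprint (2021)

\bibitem{Shah} Shah, N.: Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308 (2026)

\bibitem{TG} Tu, S., Goel, A.: Anchored sequential deliberation. arXiv:2609.16673 (2026)

\bibitem{Zeuthen} Zeuthen, F.: Problems of Monopoly and Economic Warfare. Routledge (1930)

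\end{thebibliography}

\end{document}
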